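\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\chit{\chi_{\rm top}}
\def\bbp{\mathbb P}
\def\calo{\mathcal O}

\begin{document}

\title[Optimal bounds for fibers with non-compact Jacobians]
{Optimal lower bounds for the number of singular fibers with non-compact Jacobians over $\bbp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-isotrivial semi-stable fibration $f:X\to\bbp^1$ of genus $g$ over $\mathbb C$,
and let $s_{nc}$ count its fibers with non-compact Jacobians.
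We show that $s_{nc}\geq5$ for $g\geq4$ and that $s_{nc}\geq6$ for $g\geq10$.
The first bound fails for $g=3$, the second fails for $g=9$, and the value $6$ is attained for every $g\geq10$.
We determine the minimum of $s_{nc}$ in every genus except $7$ and $8$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, $f:X\to\bbp^1$ is a non-isotrivial semi-stable fibration of genus $g\geq1$
on a smooth complex projective surface, and $F$ is a general fiber.
It has $s$ singular fibers, of which $s_{nc}$ have non-compact Jacobians.
We ask how small $s_{nc}$ can be in a given genus.

For the total number $s$, Beauville \cite{Be81} obtained $s\geq4$, and Tan \cite{Tan95} obtained $s\geq5$ for $g\geq2$.
Tan's conjecture predicts $s\geq6$ in large genus.
Tan, Tu and Zamora \cite{TTZ} proved $s\geq 6$ for surfaces of non-negative Kodaira dimension;
see \cite{HLZ} for recent work on positive Kodaira dimension.
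Casta\~neda and Zamora \cite{CZ} showed that if $s=5$, then either $(K_X+F)^2=0$, or $X$ is rational and $g\leq17$.
Together with Mendes Lopes \cite{CMZ}, they lowered $17$ to $11$.

These results do not bound $s_{nc}$, since there may be many singular fibers with compact Jacobians.
Viehweg and Zuo \cite{VZ} proved $s_{nc}\geq4$ (see also \cite{LTYZ}), and conjectured $s_{nc}\geq5$ for $g\gg0$.
After work of Kukulies \cite{Ku} and of Lu and Zuo \cite{LZ} on regular surfaces,
Lu, Tan, Xu and Zuo \cite[Theorem 1.2]{LTXZ} established
\begin{equation}\label{eqnknown}
s_{nc}\geq5\qquad\text{if } g\geq5.
\end{equation}
Families with $s_{nc}=4$ are known for $g=1,2,3$ (see \cite{Be82,LTYZ,LZ} and \cite[\S\,1]{LTXZ}).
Our main result settles the remaining genus $4$ and raises the bound in large genus.

\begin{theorem}\label{mainthm}
{\rm (i)} If $g\geq4$, then $s_{nc}\geq5$.

{\rm (ii)} If $g\geq10$, then $s_{nc}\geq6$.
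\end{theorem}

Neither the two bounds nor the two thresholds can be improved.

\begin{theorem}\label{thmsharp}
The least value $m(g)$ of $s_{nc}$ in genus $g$ satisfies
$$m(g)=\begin{cases}
4,&\text{if } g=1,2,3,\\
5,&\text{if } g=4,5,6,9,\\
6,&\text{if } g\geq10.
\end{cases}$$
\end{theorem}

\begin{remarks}
(i). For $g=7$ and $g=8$ we only obtain $m(g)\in\{5,6\}$.

(ii). As $s\geq s_{nc}$, Theorem \ref{mainthm}(ii) is a stronger form of Tan's conjecture,
in which singular fibers with compact Jacobians are not counted.

(iii). Like \cite{LZ,LTXZ}, we compare an upper bound of Miyaoka--Yau type for $K_f^2$ with Moriwaki's lower bound.
For $s_{nc}=5$ the two bounds are compatible.
The main new ingredient is Proposition \ref{propnodes}, a second lower bound
that takes the fibers with compact Jacobians into account.
It rests on a sumset inequality of Ruzsa.
The case $(K_X+F)^2=0$ is treated by the Milnor--Wood inequality.
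\end{remarks}

Section \ref{sectionpre} fixes the notation and collects facts on $K_X+F$.
The inequalities we need are derived in Section \ref{sectionineq}.
Sections \ref{sectionproof} and \ref{sectionex} contain the proofs of Theorems \ref{mainthm} and \ref{thmsharp}.

\section{Preliminaries}\label{sectionpre}
From now on $g\geq4$. Semi-stability includes the requirement that no fiber contains a $(-1)$-curve.
Put $q=h^1(\calo_X)$ and $G=g-1$.
Let $\chi_f=\deg f_*\omega_{X/\bbp^1}$ and $K_f^2=\omega_{X/\bbp^1}^2$, and let $\delta_f$ be the total number of nodes of the fibers. Then
$$\chi_f=\chi(\calo_X)+G>0,\qquad K_f^2=K_X^2+8G,\qquad
\delta_f=\chit(X)+4G=12\chi_f-K_f^2.$$
It is convenient to work with
$$A:=K_X+F,\qquad \tau:=K_X\cdot A=K_f^2-6G,\qquad\text{so that}\quad A^2=\tau+2G.$$

Let $\Upsilon_{ct}$ and $\Upsilon_{nc}$ be the unions of the singular fibers with compact and with non-compact Jacobians.
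A fiber in $\Upsilon_{ct}$ is a tree of smooth curves.
Each of its nodes cuts it into two connected curves, the \emph{sides} of the node.
Their arithmetic genera are $i$ and $g-i$ with $1\leq i\leq g/2$, and $i$ is the \emph{type} of the node.
A side of genus one is an elliptic curve together with a chain of $(-2)$-curves, possibly empty, leading to the node. We set
\begin{align*}
a&=\text{the number of nodes of type $1$ in $\Upsilon_{ct}$},\\
b&=\text{the number of nodes of type $\geq2$ in $\Upsilon_{ct}$},\\
\gamma&=\text{the sum of the types of these $b$ nodes},\\
\delta_{nc}&=\text{the number of nodes in $\Upsilon_{nc}$}.
\end{align*}
Thus $\gamma\geq2b$ and $\delta_f=\delta_{nc}+a+b$.

\begin{lemma}[cf.\ \cite{TTZ,VZ,LTXZ}]\label{lembasic}
The divisor $A$ is nef. If $s_{nc}\leq5$, then $h^0(K_X)=0$ and
\begin{equation}\label{eqndelta}
h^0(A)=\chi_f=g-q,\qquad \delta_{nc}=6G-12(q-1)-\tau-a-b.
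\end{equation}
If in addition $A^2>0$, then
\begin{equation}\label{eqnRR}
h^0(K_X+A)=\tau+g-q,\qquad\text{and hence}\qquad \tau\geq-G+q-1.
\end{equation}
\end{lemma}
\begin{proof}
The bundle $E^{1,0}=f_*\omega_{X/\bbp^1}$ is a sum of line bundles of non-negative degrees,
so $h^0(A)=h^0(E^{1,0}(-1))=\chi_f>0$.
An irreducible curve $C$ with $A\cdot C<0$ would satisfy $C^2<0$ and $K_X\cdot C<-F\cdot C$.
It would be a $(-1)$-curve in a fiber. So $A$ is nef.

If $h^0(K_X)>0$, then $E^{1,0}$ has a subsheaf $L\cong\calo(2)$.
The Higgs field of $R^1f_*\mathbb C$ has logarithmic poles only at the $s_{nc}$ points below $\Upsilon_{nc}$.
Hence $L$ generates a Higgs subsheaf of degree $2$ or $2+(4-s_{nc})$.
Higgs subsheaves have degree $\leq0$ by \cite{Si}, so $s_{nc}\geq6$.
Thus $s_{nc}\leq5$ forces $\chi(\calo_X)=1-q$, which gives \eqref{eqndelta}.
Finally, \eqref{eqnRR} follows from Riemann--Roch and the vanishing theorem for the nef and big divisor $A$.
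\end{proof}

A \emph{ruling} is a fibration $X\to Z$ with general fiber $\Gamma\cong\bbp^1$; then $g(Z)=q$.
We call $F\cdot\Gamma=A\cdot\Gamma+2\geq2$ its \emph{degree}.
The next lemma is standard adjunction theory (cf.\ \cite{TTZ,CMZ}).

\begin{lemma}\label{lemadj}
If $\tau\leq-G$, then one of the following holds.
\begin{enumerate}
\item[(a)] $X$ has a ruling of degree $2$.
\item[(b)] $X$ has a ruling of degree $3$, and $\tau=-G+q-1$.
\item[(c)] $\tau=-G$, and $A\equiv-\pi^*K_S$ for a birational morphism $\pi:X\to S$ onto a smooth rational surface.
\item[(d)] $g=6$ and $A^2=4$.
\end{enumerate}
In particular, $A^2>0$ whenever $X$ has no ruling of degree $2$.
\end{lemma}
\begin{proof}
Contract $(-1)$-curves orthogonal to $A$ as long as possible.
This gives $\pi:X\to S$ with $A=\pi^*A_S$, where $A_S$ is nef and $(K_S+A_S)\cdot A_S=2(\tau+G)\leq0$.
If $K_S+A_S$ is nef, then $\tau=-G$ and $A^2=G>0$, so $K_S+A_S\equiv0$ by the Hodge index theorem.
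Then $-K_S$ is nef and big, and (c) holds.

Otherwise $K_S+A_S$ is negative on a $K_S$-negative extremal ray, which by construction is not spanned by a $(-1)$-curve.
So either $S=\bbp^2$ and $\deg A_S\in\{1,2\}$, or $S$ is a $\bbp^1$-bundle and $A_S\cdot\Gamma\in\{0,1\}$.
In the first case $2G=A^2-\tau$ is $4$ or $10$, and $g\geq4$ gives (d).
In the second case $A_S\cdot\Gamma=0$ gives (a), while $A_S\cdot\Gamma=1$ gives $(K_S+A_S)\cdot A_S=2q-2$ and hence (b).

If $A^2=0$, then $\tau=-2G$, which is compatible only with (a).
\end{proof}

Suppose that $X$ has a ruling of degree $3$, and let $C$ be a curve with $k=C\cdot\Gamma$.
By the Hodge index theorem the Gram determinant of $A,\Gamma,C$ is non-negative, that is,
\begin{equation}\label{eqngram}
k^2A^2\leq2k\,A\cdot C-C^2.
\end{equation}

\section{Inequalities for semi-stable fibrations over $\bbp^1$}\label{sectionineq}
\subsection{Langer's inequality and Moriwaki's inequality}
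We use the following case of the orbifold Miyaoka--Yau inequality.

\begin{theorem}[{\cite[Theorem 0.1]{La}}]\label{thmlanger}
Let $\Upsilon\subset X$ be a reduced nodal curve.
Give each component $C$ a rational weight $\beta_C\in[0,1]$, and put $D=\sum(1-\beta_C)C$.
If a positive multiple of $K_X+D$ is effective, then
$$\frac13(K_X+D)^2\leq\chit(X\setminus\Upsilon)+\sum_C\beta_C\,\chit(C\setminus{\rm Sing}\,\Upsilon)+\sum_p\beta_p'\beta_p''.$$
Here $p$ runs over the nodes of $\Upsilon$, and $\beta_p',\beta_p''$ are the weights of the two branches at $p$.
\end{theorem}

\begin{lemma}\label{lemweights}
Give the components of the singular fibers of $f$ rational weights in $[0,1]$, at most $1/2$ on $\Upsilon_{nc}$. Then
\begin{equation}\label{eqnweights}
\tau\leq2G(s-5)-\sum_C\beta_C\,K_X\cdot C+\sum_p\big(\beta_p'^{\,2}+\beta_p'\beta_p''+\beta_p''^{\,2}\big).
\end{equation}
\end{lemma}
\begin{proof}
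Take $\Upsilon=\Upsilon_{ct}+\Upsilon_{nc}$ and $W=\sum\beta_CC$.
Since $D\geq\frac12\Upsilon_{nc}$, $s_{nc}\geq4$ and $h^0(A)>0$, Theorem \ref{thmlanger} applies.
We have $K_X+D\equiv\omega_{X/\bbp^1}+(s-2)F-W$ and $W^2=-\sum_p(\beta_p'-\beta_p'')^2$. Hence
$$(K_X+D)^2=K_f^2+4G(s-2)-2K_X\cdot W-\sum_p(\beta_p'-\beta_p'')^2.$$
Moreover $\chit(X\setminus\Upsilon)=2G(s-2)$, and $\chit(C\setminus{\rm Sing}\,\Upsilon)=-K_X\cdot C$ by adjunction.
Substituting gives \eqref{eqnweights}.
\end{proof}

For $1/\beta\in\mathbb N$, the following inequality is \cite[Corollary 3.4]{LTXZ}, which goes back to \cite{LZ}.

\begin{corollary}\label{corcanonical}
For every rational $\beta\in[0,1/2]$,
\begin{equation}\label{eqncanonical}
\tau\leq2G(s_{nc}-5)-2Gs_{nc}\beta+3\beta^2\delta_{nc}+2a+3b.
\end{equation}
The inequality is strict if $q>0$ and $\beta<1/3$.
\end{corollary}
\begin{proof}
Use the weight $\beta$ on $\Upsilon_{nc}$, the weight $0$ on the sides of genus one in $\Upsilon_{ct}$,
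and the weight $1$ on the rest of $\Upsilon_{ct}$.
The maximal sides of genus one are disjoint and have $K_X$-degree $1$.
If $a_0\leq a$ is their number, then $\Upsilon_{ct}$ contributes $-2G(s-s_{nc})+a_0$ to the linear term of \eqref{eqnweights},
and $a_0+3b$ to the quadratic term. This proves \eqref{eqncanonical}.

If $q>0$, every fiber has a non-rational component.
Indeed, otherwise the Albanese map would contract one fiber, hence all of them, and would factor through $\bbp^1$.
Let $C\subset\Upsilon_{nc}$ be non-rational, and let $r>0$ be the number of branches of nodes lying on $C$.
Then $K_X\cdot C\geq r$.
The derivative of the right side of \eqref{eqnweights} with respect to $\beta_C$ is $-K_X\cdot C+3\beta r$, which is negative for $\beta<1/3$.
So a slightly larger $\beta_C$ gives a strictly better bound.
\end{proof}

Let $\delta_i$ be the number of nodes of type $i$ in all fibers, where type $0$ means non-separating.
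Moriwaki \cite[Theorem D]{Mo} proved that
$$(8g+4)\chi_f\geq g\delta_0+\sum_{i\geq1}4i(g-i)\delta_i.$$
Equivalently, $gK_f^2\geq4G\chi_f+\sum_{i\geq1}\big(4i(g-i)-g\big)\delta_i$. Note that
$$4i(g-i)-g=3g+2i(g-4)+2(i-2)(g-2i),$$
and that the last term is non-negative for $2\leq i\leq g/2$.
For $s_{nc}\leq5$ we have $\chi_f=g-q$, and therefore
\begin{equation}\label{eqnmoriwaki}
2a+3b+\frac{g-4}{g}(a+2\gamma)\leq\tau+2G+\frac{4qG}{g}.
\end{equation}

\subsection{The Milnor--Wood inequality and rulings of degree two}
The next lemma is a form of the Milnor--Wood inequality \cite{Wo}.
The circle at infinity was used to study sections of Lefschetz fibrations by Smith \cite{Sm}; see \cite{BKM} for related bounds.

\begin{lemma}\label{lemMW}
Consider a family of stable pointed curves over a smooth projective curve $B$ of genus $h$,
smooth outside a set of $m\geq2$ points.
Then each marked section $\sigma$ satisfies $-\sigma^2\leq2h-2+m$.
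\end{lemma}
\begin{proof}
Remove from a smooth fiber an open disc around $\sigma$ and the other marked points.
This gives a surface $\Sigma$ with $\chit(\Sigma)<0$.
Its mapping class group relative to $\partial\Sigma$ acts on the boundary of the compactified universal cover.
This yields the Nielsen--Thurston action on $\mathbb R$, in which the twist $T$ along $\partial\Sigma$ acts by $x\mapsto x+1$
(see \cite[\S\,4]{IK} and \cite[\S\,5]{BCG}).
The translation number $c$ of this action is homogeneous and invariant under conjugation, and
$$c(T^k\phi)=k+c(\phi),\qquad |c(\phi\psi)-c(\phi)-c(\psi)|\leq1.$$
In particular $|c|\leq1$ on commutators.
If $\phi$ fixes an essential arc starting on $\partial\Sigma$, then it has a fixed point in $\mathbb R$, so $c(\phi)=0$.

Trivialize the normal bundle of $\sigma$ away from one general point of $B$. The monodromy gives a relation
$$[\phi_1,\psi_1]\cdots[\phi_h,\psi_h]\,\mu_1\cdots\mu_m=T^k,\qquad |k|=|\sigma^2|,$$
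where $\mu_j$ is a product of powers of Dehn twists along the disjoint vanishing cycles of the $j$-th special fiber.
Cut $\Sigma$ along these cycles.
By stability, the piece containing $\partial\Sigma$ has negative Euler characteristic, so it contains an essential arc starting on $\partial\Sigma$.
Hence $c(\mu_j)=0$.
Now $T^k\mu_m^{-1}$ is a product of $h$ commutators and of $\mu_1,\dots,\mu_{m-1}$.
So $|k|=|c(T^k\mu_m^{-1})|\leq h+(h+m-2)$.
\end{proof}

\begin{proposition}\label{propdouble}
If $g\geq4$ and $X$ has a ruling of degree $2$, then $s_{nc}\geq6$.
\end{proposition}
\begin{proof}
The ruling and $f$ define a morphism $X\to Z\times\bbp^1$ of degree two.
Since $A$ is nef and $A\cdot\Gamma=0$, a contracted curve is orthogonal to $A$ and $F$. It is thus a $(-2)$-curve in a fiber of $f$.
So the Stein factorization is a double cover of $Z\times\bbp^1$ whose fibers over $\bbp^1$ are reduced and nodal.
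Its branch curve $R$ has degree $2$ over $Z$ and degree $n=2g+2-4q$ over $\bbp^1$.
It contains no curve $Z\times\{t\}$, so $n\geq2$, and it cuts on $Z\times\{t\}$ a divisor $R_t$ with multiplicities at most $2$.
The fiber over $t$ is singular exactly when $R_t$ is not reduced.
A singular fiber of the double cover is either irreducible, or consists of two copies of $Z$ meeting in $n/2$ points.

Suppose that $n=2$, so $q=g/2\geq2$.
The double covers of $Z$ are defined by one line bundle $\eta$ of degree $1$, and $R_t\in|\eta^2|$.
As $R_t$ moves, $|\eta^2|$ is the hyperelliptic pencil, and $t\mapsto R_t$ has degree $2$.
If $R_t=2w$, the cover is reducible only when $\eta\cong\calo(w)$.
This happens for at most one of the $2q+2$ Weierstrass points $w$.
Hence $s_{nc}\geq2(2q+1)-2\geq8$.

Suppose that $n\geq4$. Then $s=s_{nc}$.
Choose a connected cover $B\to\bbp^1$ of degree $N$, branched only over the $s$ singular values,
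on which $R$ splits into sections $\sigma_1,\dots,\sigma_n$ of $Z\times B\to B$.
If $B$ has genus $h$ and $m$ points over the singular values, then $2h-2+m=N(s-2)$.
The degrees of the $\sigma_i$ over $Z$ add up to $2N$, so
$$\Big(\sum\sigma_i\Big)^2=4nN,\qquad \sum\sigma_i^2=-2N(2q-2).$$
At most two sections pass through any point.
Blow up until they are disjoint, and contract the exceptional $(-2)$-curves, which meet none of the sections.
The result is a family of stable $n$-pointed curves (note that $n\geq10$ if $q=0$).
Each blow-up at a common point of $\sigma_i$ and $\sigma_j$ lowers $\sigma_i^2$, $\sigma_j^2$ and $\sigma_i\cdot\sigma_j$ by one.
Thus the new sections satisfy
$$-\sum\tilde\sigma_i^2=\Big(\sum\sigma_i\Big)^2-2\sum\sigma_i^2=N(4n+8q-8).$$
Lemma \ref{lemMW} gives $4n+8q-8\leq n(s-2)$.
If $s\leq5$, then $8\geq n+8q=2g+2+4q$, contrary to $g\geq4$.
\end{proof}

\subsection{Ruzsa's inequality and fibers with compact Jacobians}
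Ruzsa \cite{Ru} proved that non-empty finite sets $I,J\subset\mathbb R^2$, with $I+J$ not contained in a line, satisfy
\begin{equation}\label{eqnruzsa}
|I+J|\geq|I|+|J|+\min\{|I|,|J|\}-3.
\end{equation}
We transfer this to linear systems by taking initial terms, as in the theory of Newton--Okounkov bodies.

\begin{lemma}\label{lemproduct}
Let $U,V$ be non-zero spaces of sections of two line bundles on $X$, and let $UV$ be the span of the products.
Then $\dim UV\geq\dim U+\dim V-1$. If $U$ maps $X$ onto a surface, then
$$\dim UV\geq\dim U+\dim V+\min\{\dim U,\dim V\}-3.$$
\end{lemma}
\begin{proof}
Expand sections in local coordinates $x,y$ at a point, and assign to a non-zero section its lexicographically least exponent.
The sets $I,J\subset\mathbb Z^2$ obtained from $U,V$ have $\dim U$ and $\dim V$ elements, and $\dim UV\geq|I+J|\geq|I|+|J|-1$.
If $U$ maps $X$ onto a surface, take a general point and coordinates $x=u_1/u_0$, $y=u_2/u_0$,
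where $u_i\in U$ and $u_0$ does not vanish at the point.
Then $I$ contains $(0,0)$, $(1,0)$ and $(0,1)$, so \eqref{eqnruzsa} applies.
\end{proof}

For a set $P$ of nodes of $\Upsilon_{ct}$, let $a_P$ be the number of its nodes of type $1$,
and $\gamma_P$ the sum of the types of its other nodes.

\begin{proposition}\label{propnodes}
Assume that $g\geq4$ and $s_{nc}\leq5$.

{\rm (i)} If $\Upsilon_{ct}$ has a node of type $>q$, then $\tau\geq-1$.

{\rm (ii)} If $a_P+\gamma_P>q$ and $\gamma_P<g-q$ for some $P$, then $\tau\geq-q-1$.

{\rm (iii)} If $q\leq1$ and $a+\gamma>q$, then $\tau\geq-q-1$ and
\begin{equation}\label{eqnnodes}
\tau\geq\min\{a+b,\;g-\gamma\}-2q-3.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{propdouble} and Lemma \ref{lemadj} we have $A^2>0$, so \eqref{eqnRR} holds.

(i). Let $F',F''$ be the sides of the node, of genera $g',g''>q$.
For every $L\in{\rm Pic}^0(X)$, Riemann--Roch gives
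$$h^0(K_X+F'+L)\geq g'-q,\qquad h^0(K_X+F''-L)\geq g''-q.$$
As $L$ varies, the pairs of divisors from these two systems form a family of dimension at least $q+(g-2q-2)$.
Addition maps this family to $|K_X+A|$ with finite fibers.
Hence $\tau+g-q-1\geq g-q-2$.

(ii). In each fiber of $\Upsilon_{ct}$ choose a component whose complement has only connected components of genus $\leq g/2$
(a centroid of the dual tree).
For a node $p$ of type $i_p$, let $D_p$ be the side not containing this component.
It has genus $i_p$, and
$$A|_{D_p}\cong\omega_{D_p}(p),\qquad A\cdot D_p=2i_p-1,\qquad h^0(\omega_{D_p}(p))=i_p.$$
Two such sides are disjoint or nested.
If $D_{p'}\subsetneq D_p$, then $D_{p'}$ does not meet the other side of $p$, so $\calo(D_p)$ is trivial near $D_{p'}$.
Order $P$ so that each side precedes the sides it contains.
Then each $\calo(D_p)$ is trivial near the union of all later sides.

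Let $D'$ be the sum of the $D_p$ over the $p\in P$ of type $1$, let $D''$ be the sum over the other $p\in P$, and let $D=D'+D''$.
Put $u=a_P+\gamma_P-q$ and $v=g-q-\gamma_P$. We claim that
\begin{equation}\label{eqnthree}
\begin{gathered}
h^0(K_X+D)\geq u,\qquad h^0(A-D'')\geq v,\\
h^0(K_X+A+D')\leq\tau+g-q+a_P.
\end{gathered}
\end{equation}
If $p$ is the first node, there is an exact sequence $0\to\calo_{D-D_p}\to\calo_D\to\calo_{D_p}\to0$,
and $H^0(\calo_D)$ maps onto $H^0(\calo_{D_p})=\mathbb C$.
By induction $h^0(\omega_D)=h^1(\calo_D)=a_P+\gamma_P$.
The first inequality now follows from $0\to\omega_X\to\omega_X(D)\to\omega_D\to0$ and $h^1(\omega_X)=q$.
For the second, subtract the sides from $A$ one at a time, in the given order.
Each step lowers $h^0$ by at most $h^0(\omega_{D_p}(p))=i_p$.
For the third, add the sides of genus one to $K_X+A$ in the same way.
Each step raises $h^0$ by at most $h^0(\omega_{D_p}^2(p))$.
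This number is $1$: the sections vanish on the rational chain, and are those of a line bundle of degree one on the elliptic curve.
This proves \eqref{eqnthree}.

For $U=H^0(K_X+D)$ and $V=H^0(A-D'')$ we have $UV\subseteq H^0(K_X+A+D')$. Thus
\begin{equation}\label{eqnUV}
\dim UV\leq\tau+q+u+v.
\end{equation}
Under the hypothesis of (ii), $u,v\geq1$, and Lemma \ref{lemproduct} gives $\tau\geq-q-1$.

(iii). The bound $\tau\geq-q-1$ follows from (i), unless $q=1$, $b=0$ and $a\geq2$, where it follows from (ii).
Now let $P$ consist of all nodes of $\Upsilon_{ct}$.
The right side of \eqref{eqnnodes} is at most $\min\{u,v\}-q-3$, so we may assume $u,v\geq2$.
If $U$ maps $X$ onto a surface, then Lemma \ref{lemproduct} and \eqref{eqnUV} give $\tau\geq\min\{u,v\}-q-3$, and we are done.

Otherwise $U$ is composed with a pencil.
Its moving part is then numerically $n\Lambda$, where $\Lambda$ is an irreducible nef curve and $n\geq u-1$.
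We claim that $A\cdot\Lambda\geq2$.
If not, then $A^2=\tau+2G\geq4$ and the Hodge index theorem give $A\cdot\Lambda=1$ and $\Lambda^2=0$.
So $(K_X\cdot\Lambda,F\cdot\Lambda)$ is $(0,1)$ or $(-2,3)$.
In the first case $\Lambda$ is a section of $f$ of arithmetic genus one, which is absurd.
In the second case $(K_X+A)\cdot\Lambda<0$, although $h^0(K_X+A)\geq g-2q-1>0$.
This proves the claim. Since $A$ is nef,
$$\tau+2(a+\gamma)-(a+b)=A\cdot(K_X+D)\geq2(u-1)=2(a+\gamma)-2q-2.$$
Hence $\tau\geq a+b-2q-2$, which implies \eqref{eqnnodes}.
\end{proof}

\section{Lower bounds for $s_{nc}$}\label{sectionproof}
Both parts of Theorem \ref{mainthm} are proved by contradiction, so $g\geq4$ and $s_{nc}\leq5$ in this section.
By Proposition \ref{propdouble} and Lemma \ref{lemadj}, $X$ has no ruling of degree $2$, and $A^2>0$.
If $q\geq2$, then $\chi(\calo_X)=1-q<0$, so $X$ has a ruling over a curve $Z$ of genus $q$.

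\subsection{Proof of Theorem \ref{mainthm}(i)}
In view of \eqref{eqnknown} and the bound $s_{nc}\geq4$, we only have to exclude $g=s_{nc}=4$.
If $q\geq2$, then $F\to Z$ has degree at least $3$.
It is then \'etale by the Hurwitz formula, and $f$ would be isotrivial. So $q\leq1$.
The inequalities \eqref{eqncanonical} and \eqref{eqnmoriwaki} read
\begin{equation}\label{eqngenus4}
6+24\beta-3\beta^2\delta_{nc}\leq2a+3b-\tau\leq6+3q.
\end{equation}
A small $\beta>0$ excludes $q=0$, as was already observed in \cite{LTXZ}.

Let $q=1$, so that $\delta_{nc}=18-\tau-a-b$ and $\tau\geq-3$.
Take $\beta=1/4$. By Corollary \ref{corcanonical} the first inequality in \eqref{eqngenus4} is strict, so $\delta_{nc}>16$. We obtain
\begin{equation}\label{eqngenus4b}
\tau+a+b\leq1,\qquad 19\tau+138<29a+45b.
\end{equation}
If $b>0$, then $\tau\geq-1$ by Proposition \ref{propnodes}(i). So $29a+45b>119$ and $a+b\geq3$.
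If $b=0$, then $29a>81$, so $\tau\geq-2$ by Proposition \ref{propnodes}(iii). This in turn gives $29a>100$ and $a\geq4$.
In both cases $\tau+a+b\geq2$, contradicting \eqref{eqngenus4b}. \qed

\subsection{Proof of Theorem \ref{mainthm}(ii)}
Assume that $G\geq9$ and $s_{nc}=5$.
Substitute \eqref{eqndelta} into \eqref{eqncanonical} with $\beta=\frac13$, $\frac3{10}$ and $\frac14$. This gives
\begin{align}
4\tau+4G+12(q-1)&\leq5a+8b,\label{eqnA}\\
127\tau+138G+324(q-1)&\leq173a+273b,\label{eqnB}\\
19\tau+22G+36(q-1)&\leq29a+45b.\label{eqnC}
\end{align}
Since $(g-4)/g\geq3/5$, the inequality \eqref{eqnmoriwaki} gives
\begin{equation}\label{eqnM}
13a+27b\leq13a+15b+6\gamma\leq5\tau+10G+\frac{20qG}{g}.
\end{equation}

\smallskip\noindent{\it Step 1: $q\leq1$.}
Suppose that $q\geq2$.
Every non-rational curve on $X$ dominates $Z$, so all nodes of $\Upsilon_{ct}$ have type $\geq q$. In particular $a=0$.
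By \eqref{eqnA} and \eqref{eqnRR} we have $8b\geq16(q-1)$, so $b\geq2$.
Eliminating $b$ from \eqref{eqnA} and \eqref{eqnM}, and using $G<g$, we get
\begin{equation}\label{eqnstep1}
17\tau+7G+41q\leq81.
\end{equation}
With \eqref{eqnRR} this gives $10G\geq58q-98$.
Hence $G\geq3q$ if $q\geq4$; for $q\leq3$ the same holds because $G\geq9$.
Now either some node has type $>q$, or two nodes of type $q$ form a set $P$ with $q<\gamma_P=2q<g-q$.
Proposition \ref{propnodes} yields $\tau\geq-q-1$ in both cases.
Then \eqref{eqnstep1} gives $7G+24q\leq98$, whereas the left side is at least $111$.

\smallskip\noindent{\it Step 2: $a+\gamma\leq q$.}
Suppose not. Then Proposition \ref{propnodes}(iii) applies, so $\tau\geq-q-1$ and
$$a+b\leq\tau+2q+3\qquad\text{or}\qquad \gamma\geq G-2q-2-\tau.$$
As $g\geq10$, the right side of \eqref{eqnM} is at most $5\tau+(10+2q)G$.

In the first case, combine \eqref{eqnB} and \eqref{eqnM} with the identity
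$$7(173a+273b)=561(a+b)+50(13a+27b).$$
The result is
$$78\tau+(466-100q)G\leq3951-1146q.$$
Since $G\geq9$ and $\tau\geq-q-1$, this implies $4116\leq3951$ for $q=0$ and $3138\leq2805$ for $q=1$. Both are false.

In the second case $\tau\geq-1$.
This follows from Proposition \ref{propnodes}(i) if $b>0$, and from $\tau\geq G-2q-2$ if $b=0$.
Since $\gamma\geq2b$, we have
$$3(173a+273b)+130\gamma\leq40(13a+15b+6\gamma).$$
Together with \eqref{eqnB}, \eqref{eqnM} and the lower bound for $\gamma$, this gives
$$51\tau+(144-80q)G\leq1232-712q.$$
It implies $1245\leq1232$ for $q=0$ and $525\leq520$ for $q=1$. Again both are false.

\smallskip\noindent{\it Step 3: $q=0$ and $s=5$.}
Suppose that $q=1$. By Step 2, $b=0$ and $a\leq1$, so \eqref{eqnC} reads $19(\tau+G)+3G\leq29a$.
As $\tau+G\geq0$, we get $a=1$, $G=9$ and $\tau=-9$. Thus $A^2=9$.
Since $X$ is not rational, it has a ruling of degree $3$ by Lemma \ref{lemadj}.
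The side of genus one of the unique node of $\Upsilon_{ct}$ is an elliptic curve $E$ with $A\cdot E=1$ and $E^2=-1$.
It is not contained in a fiber of the ruling, so $k=E\cdot\Gamma\geq1$.
But \eqref{eqngram} gives $9k^2\leq2k+1$, a contradiction.

Hence $q=0$, and Step 2 gives $a=b=0$, that is, $s=5$.
Now \eqref{eqnC} reads $19(\tau+G)\leq36-3G\leq9$, so $\tau\leq-G$.
We are therefore in case (b) or (c) of Lemma \ref{lemadj}.
These two cases were studied in \cite{CMZ}.
The bound on the number of $(-3)$-curves in Step 4, and the reduction to unions of lines in Step 5, appear there.

\smallskip\noindent{\it Step 4: case {\rm (b)} is impossible.}
Here $\tau=-G-1$, $A^2=G-1\geq8$ and $K_X^2=-3G-1$.
So $X$ is obtained from a $\bbp^1$-bundle over $\bbp^1$ by $3(G+3)$ blow-ups.
Call a component $C$ of a singular fiber of $f$ \emph{horizontal} if $C\cdot\Gamma>0$, and \emph{vertical} otherwise.
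A vertical component is a smooth rational curve with $0\leq K_X\cdot C=A\cdot C\leq A\cdot\Gamma=1$.
So it is a $(-2)$- or a $(-3)$-curve, and each fiber of the ruling contains at most one such $(-3)$-curve.
Creating a $(-3)$-curve takes at least three blow-ups in that fiber.
Hence, if the $j$-th singular fiber $F_j$ of $f$ has $e_j$ vertical $(-3)$-curves, then
$\sum e_j\leq G+3$.

Let $H_j$ be the union of the horizontal components of $F_j$. There are at most three of them, and $K_X\cdot H_j=2G-e_j$.
Each connected component of $F_j-H_j$ is a tree of rational curves.
By adjunction, $e_j$ of these trees meet $H_j$ in three points, and the others, say $w_j$ in number, meet it in two points.
Let $n_j$ be the number of nodes of the curve $H_j$.
The dual graph of $F_j$ has first Betti number at most $g$, so
$$n_j+w_j+2e_j\leq g+2=G+3.$$
Apply Lemma \ref{lemweights} with weight $1/4$ on horizontal and $0$ on vertical components.
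The contribution of $F_j$ to the right side of \eqref{eqnweights} is
$$-\frac{2G-e_j}{4}+\frac{3n_j+2w_j+3e_j}{16}\leq-\frac{2G-e_j}{4}+\frac{3(G+3-e_j)}{16}=\frac{9-5G+e_j}{16}.$$
Summing over the five fibers gives $-16(G+1)\leq45-25G+(G+3)$. This means $G\leq8$, a contradiction.

\smallskip\noindent{\it Step 5: case {\rm (c)} is impossible.}
Here $K_S^2=A^2=G\geq9$. So $S=\bbp^2$, $g=10$ and $\tau=-9$.
Moreover $\delta_{nc}=75$ and $K_X^2=-27$, so $\pi$ consists of $36$ blow-ups.
Apply Lemma \ref{lemweights} with weight $0$ on $(-2)$-curves and $1/5$ on all other components.
The linear term is $-18$. Each node contributes at most $3/25$, and strictly less if it lies on a $(-2)$-curve.
Since $-18+75\cdot3/25=\tau$, no fiber contains a $(-2)$-curve.

A curve contracted by $\pi$ is orthogonal to $A$.
It is therefore either a $(-2)$-curve in a fiber, or a $(-1)$-curve which is a section of $f$, and only the latter can occur.
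Thus $f$ is given by a pencil of plane sextics with $36$ distinct base points, at which all members are smooth,
and the fibers are isomorphic to the members.
A nodal sextic has at most $15$ nodes, with equality only for a union of six lines.
As $\delta_{nc}=75$, all five singular members are unions of six lines.

Each base point lies on exactly one line of each singular member, and two lines from different members meet in exactly one base point.
Use two of the members to label rows and columns, and two others to label entries.
This produces a pair of orthogonal Latin squares of order $6$.
No such pair exists, by Tarry's theorem \cite{Tarry}.
(For pencils with five completely reducible members in general, see \cite{Yu}.)
This finishes the proof. \qed

\section{Sharpness of the bounds}\label{sectionex}
In the examples below, $f$ is the relatively minimal smooth model of the given family.
Recall that a semi-stable fibration with a singular fiber is not isotrivial.

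\begin{example}[$s=6$ in every genus; the construction is Beauville's \cite{Be81}]\label{exsix}
An isogeny $E'\to E$ of elliptic curves of degree $g+1$ induces a map $\varphi:E'/{\pm1}\to E/{\pm1}$ of projective lines of the same degree.
Its ramification indices are at most $2$, and its branch values lie in the image $\Theta$ of the four $2$-torsion points.
Choose the coordinate $t$ on $E/{\pm1}$ so that translation by some point of order $2$ acts as $t\mapsto-t$.
Then $\Theta=-\Theta$ and $0,\infty\notin\Theta$.
The curve $\varphi(x)^2=t^2$ in $\bbp^1\times\bbp^1$ meets each line $t=\text{const}$ with multiplicities at most $2$,
and transversally unless $t\in\Theta\cup\{0,\infty\}$.
The double cover branched along it gives a semi-stable fibration of genus $g$,
with singular fibers over these six points only.
\end{example}

\begin{example}[$g=9$ and $g=5$]\label{exnine}
Let $\varphi:\bbp^1\to\bbp^1$ be the quotient by a Klein four-group, normalized so that its branch values are the cube roots of unity.
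The curves
$$\varphi(x)=t\,\varphi(y)$$
form a pencil of bidegree $(4,4)$ and genus $9$ on $\bbp^1\times\bbp^1$.
It has $32$ distinct base points, so all members are smooth there.
For $t=0,\infty$ the member consists of four lines from each ruling.
For other $t$, a point $(x,y)$ of the member is singular exactly when $x$ and $y$ are both critical points of $\varphi$.
It is then a node, and $t^3=1$. So $f$ is semi-stable with $s=5$.

Let $\iota$ be an involution in the four-group.
Then $(\iota,\iota)$ preserves every member, and its four fixed points are nodes of the member $t=1$.
Hence it acts freely on the smooth fibers.
Quotients of nodal curves by finite groups are nodal, so the quotient family is semi-stable of genus $5$ with $s\leq5$.
It is not isotrivial, because a fixed curve has only finitely many \'etale double covers.
\end{example}

\begin{example}[$g=4$]\label{exfour}
On the cubic surface $x^3+y^3=z^3+w^3$, the quadrics $xy=t\,zw$ cut a pencil of genus $4$ with $12$ distinct base points.
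Hence $\chit(X)=21$ and $\delta_f=33$.
For $t=0,\infty$ the member consists of two smooth plane cubics meeting in three nodes.
For $t^3=1$ it consists of the six lines
$$(x,y)=(\zeta z,\,t\zeta^{-1}w),\qquad (x,y)=(\zeta w,\,t\zeta^{-1}z),\qquad \zeta^3=1,$$
three from each ruling of the quadric, and it has nine nodes.
These five members account for $3+3+27=33$.
Any further singular fiber would contribute positively to $\chit(X)+4G$, so there is none.
Thus $f$ is semi-stable with $s=5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
The value $m(g)=4$ for $g\leq3$ is known, as recalled in the introduction.
Examples \ref{exnine} and \ref{exfour} give $m(g)\leq5$ for $g=4,5,9$.
For $g=6$ the same follows from the Wiman--Edge pencil, which has five singular members, all of them stable \cite{DFL}.
Example \ref{exsix} gives $m(g)\leq6$ for all $g\geq4$.
The opposite inequalities are Theorem \ref{mainthm}.
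\end{proof}

\end{document}
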